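\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\EGD}{\mathcal E_{\mathrm{GD}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\sd}{\mathbin{\triangle}}
\title{A Short Proof of Near-linear Mixing for Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
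\maketitle

\begin{abstract}
Miao and Yin proved that single-edge Glauber dynamics for the
monomer--dimer model at activity $\lambda>0$ mixes in
$O_\lambda(m[\log^2n+\log(1/\varepsilon)])$ steps on every simple graph
with $n$ vertices and $m\ge1$ edges. We prove this theorem from first
principles in two short steps.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{A Nash inequality by log-convexity.}
Delete the edges of a random matching at rate one. Given a covariance
bound, the $L^2$ norm of a conditional expectation is almost log-convex
in time. This yields a Nash inequality, and hence the mixing time.
\item \textbf{A covariance bound by path switching.}
The required bound follows from the Poincar\'e inequality on the cube
obtained by switching the alternating components of two independent
matchings.
\end{enumerate}
The first step replaces the low-degree approximation and log--Sobolev
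arguments of the original proof. The second replaces both covariance
theorems that it imports.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a simple graph $G=(V,E)$ with $n$ vertices and $m\ge1$ edges, and an
activity $\lambda>0$. The monomer--dimer model gives each matching $M$ of
$G$ the probability
\[
 \mu_{G,\lambda}(M)=\frac{\lambda^{|M|}}{Z_G},
 \qquad Z_G=\sum_{M\text{ a matching of }G}\lambda^{|M|}.
\]
It has been known since Jerrum and Sinclair \cite{JS89} that this law can
be sampled approximately in polynomial time.

\paragraph{Near-linear mixing and sampling.}
A step of single-edge Glauber dynamics (GD) picks a uniformly random edge
$e$. If another edge of the current matching touches $e$, nothing happens.
Otherwise $e$ is made present with probability $\lambda/(1+\lambda)$ and
absent with the remaining probability. Let $\tmix(\varepsilon)$ be the
least number of steps after which, from every initial state, the chain is
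within total variation distance $\varepsilon$ of its stationary law.

Miao and Yin \cite{MY26} recently showed that this time is nearly linear
in $m$, whatever the degrees. They start from two covariance theorems, one
based on a recursive coupling \cite{CCZ26,CG24} and one on a trickle-down
argument \cite{CCCYZ25}. A theory of approximation by low-degree
polynomials turns these into a log--Sobolev inequality, and
hypercontractivity then gives mixing. It is natural to ask:
\emph{Does near-linear mixing have a direct and elementary proof?}

We give such a proof of their main theorem.

\begin{theorem}[Near-linear mixing and sampling {\cite[Theorem 1.1]{MY26}}]
\label{thm:main}
Let $\lambda>0$ and $0<\varepsilon\le1/2$. On any simple graph $G$ with
$n$ vertices and $m\ge1$ edges, GD for $\mu_{G,\lambda}$ has
\[
 \tmix(\varepsilon)=O_\lambda\bigl(m[\log^2n+\log(1/\varepsilon)]\bigr).
\]
Hence $\mu_{G,\lambda}$ can be sampled within total variation distance
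$\varepsilon$ in time $O_\lambda(n+m[\log^2n+\log(1/\varepsilon)])$.
\end{theorem}

Beyond textbook calculus, linear algebra and finite probability, the proof
uses only the Poincar\'e inequality for independent fair bits. We do not
revisit the parallel sampling and counting algorithms of \cite{MY26}.

\subsection{A Nash inequality from field-dynamics spectral stability}

As in \cite{MY26}, half of the argument is not specific to matchings. Let
$\mu$ be a probability law whose support $\Omega\subseteq2^{[N]}$ is
closed under taking subsets and has at least two elements. Here GD picks
$i\in[N]$ uniformly and resamples the membership of $i$ given the rest.
Write $P$ for its kernel and
$\EGD(f,f)=\langle f,(\mathrm{Id}-P)f\rangle_\mu$ for its Dirichlet form.
The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to $\mu$, and
$\mu_{\min}=\min_{S\in\Omega}\mu(S)$.

For $S\in\Omega$ and $0<\theta<1$, define a probability law on the sets
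$T\subseteq[N]\setminus S$ by
\[
 \nu_\theta^S(T)\propto(1-\theta)^{|T|}\mu(S\cup T).
\]
The following condition comes from \cite{CE22,CCYZ25}. We state it in the
covariance form of \cite{CCCYZ25,MY26}.

\begin{definition}[Field-dynamics spectral stability]
The law $\mu$ is \emph{spectrally stable} with rate
$C:(0,1)\to[1,\infty)$ if, for all $S\in\Omega$, $0<\theta<1$ and
$a\in\mathbb R^N$, the set $T\sim\nu_\theta^S$ satisfies
\begin{equation}\label{eq:stability}
 \Var\Bigl(\sum_{i\in T}a_i\Bigr)\le C(\theta)\,\E\sum_{i\in T}a_i^2.
\end{equation}
\end{definition}

\begin{theorem}[Nash inequality and Glauber mixing]\label{thm:general}
Let $\kappa>0$ and $0<b\le1$, and assume the following.
\begin{enumerate}[label=(\roman*)]
\item \emph{Spectral stability.} Inequality \eqref{eq:stability} holds, and
$I:=\int_0^1\frac{C(\theta)-1}{1-\theta}\,d\theta<\infty$.
\item \emph{Insertion ratios.} $\mu(S\cup\{i\})\le\kappa\mu(S)$ for all
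$S\in\Omega$ and $i\notin S$.
\item \emph{Inclusion probabilities.}
$\sum_{R\supseteq S}\mu(R)\ge b^{|S|}$ for all $S\in\Omega$.
\end{enumerate}
Put $A=(1+\kappa)e^IN$ and $\Lambda=\log(6N/b)$. Then every nonzero
$f:\Omega\to\mathbb R$ with $\E_\mu f=0$ obeys
\begin{equation}\label{eq:nash}
 \frac{\EGD(f,f)}{\|f\|_2^2}\ge\frac1A
 \max\Bigl\{1,\ \frac1\Lambda\log\frac{\|f\|_2^2}{\|f\|_1^2}\Bigr\}.
\end{equation}
Moreover, for $0<\varepsilon<1$,
\begin{equation}\label{eq:mix}
 \tmix(\varepsilon)\le A\Bigl[\Lambda\log\log\frac e{\mu_{\min}}
                       +2\log\frac1\varepsilon+3\Bigr].
\end{equation}
\end{theorem}

Appendix~\ref{app:lsi} shows that this also recovers the general criterion
\cite[Theorem 1.4]{MY26}, including its log--Sobolev inequality. The
appendix is not needed for Theorem~\ref{thm:main}.

\subsection{Technical overview}

\paragraph{The Nash inequality.}
Draw $S_0\sim\mu$, delete its elements independently at rate one, and let
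$S_t$ be the set left at time $t$. For a fixed mean-zero $f$, we follow the
single quantity
\[
 \Phi(t)=\E\bigl[\E[f(S_0)\mid S_t]^2\bigr].
\]
Its logarithmic rate of decay at time zero is at most $(1+\kappa)N$ times
the left side of \eqref{eq:nash}. A second differentiation shows that this
rate never grows by more than a factor $e^I$. However, by time $\Lambda$
the set $S_t$ carries almost no information about $S_0$, and $\Phi$ has
fallen from $\|f\|_2^2$ to at most $\|f\|_1^2$. The initial rate must
therefore have been large, which is the Nash inequality.

\paragraph{The covariance bound.}
Given their union and intersection, two independent random matchings form
a uniform point of a cube, with one coordinate per alternating component.
Switching a component changes the matched status of at most two vertices,
however long it is. The Poincar\'e inequality on this cube therefore gives
a degree-free variance bound for quadratic functions of the set of
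unmatched vertices. To pass to edges, we take the linear edge statistic of
largest variance, show that it correlates with such a quadratic function,
and apply Cauchy--Schwarz.

\subsection{Related work}

\paragraph{Sampling matchings.}
For bounded maximum degree $\Delta$, Chen, Liu, and Vigoda \cite{CLV21}
proved mixing in $O_{\lambda,\Delta}(m\log n)$ steps. The bound
$\widetilde O_\lambda(\Delta^3m)$ for all $\Delta$ is from
\cite{CFJMYZ25}. Chen, Chen, and Zhang \cite{CCZ26} obtained a degree-free
covariance bound and relaxation time $O_\lambda(m)$. They also report an
independent proof of degree-free spectral independence by Chihao Zhang and
Zihan Zhang. We know of no earlier proof of Theorem~\ref{thm:main} other
than \cite{MY26}.

\paragraph{Mixing criteria.}
The deletion process is the down walk of field dynamics
\cite{CFYZ21,CE22}, and the spectral-gap part of \eqref{eq:nash} is due to
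\cite{CCCYZ25}. We take the forms $\cE_t$ below from \cite{MY26}. Identity
\eqref{eq:square}, together with the way it is combined with spectral
stability, is the calculation behind their Lemma~3.4, and we prove it again
here. It belongs to the family of discrete Bochner identities
\cite{BCDP06,GJMPPS26}. Miao and Yin apply it at the minimizer of a
variational problem, one for each polynomial degree. What is new here is
to apply it to the evolving function $\E[f(S_0)\mid S_t]$, for which the
remaining terms form a perfect square. This removes the need for polynomial
spaces, for the regularity and limiting behavior of the variational
problem, and for a sup-norm bound on polynomials. Dyadic truncation,
Rothaus' inequality and hypercontractivity are not needed either.

For a fixed self-adjoint semigroup, log-convexity of the $L^2$ norm is
classical \cite{AN67}, and Coulhon \cite{Cou96} used it to deduce Nash
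inequalities from $L^1\to L^2$ bounds. We follow that pattern with a
reference measure that changes in time. The passage from a Nash inequality
to mixing is standard \cite{DSC96,GMT06}.

\paragraph{Covariance bounds.}
Up to constants, Proposition~\ref{prop:cov} is the edge part of
\cite[Theorem A.1]{MY26}. Replacing an edge indicator by $\lambda$ times a
product of two monomer indicators, and working at an extremal vector, are
ideas of \cite{CCZ26}. Our test function is the corrected monomer statistic
of \cite[Appendix A]{MY26}. Those papers bound the variance of such
functions through the Chen--Gu coupling \cite{CG24} under degree pinnings,
the spectral gap of a block dynamics, and a random revealing argument.
Lemma~\ref{lem:switch} replaces all three. Switching alternating
components is itself an old device; see \cite{JS89,vdB99,CFJMYZ25}.

\section{Preliminaries}\label{sec:prelim}

We write $S+i$ and $S-i$ for insertion and deletion, and
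$\nabla_ig(S)=g(S+i)-g(S)$. Terms involving a set outside $\Omega$ are
omitted from all sums, and $\sum_{i\ne j}$ runs over ordered pairs.

\subsection{Two standard facts}

The kernel $P$ is the mean of $N$ orthogonal projections in $L^2(\mu)$, so
its eigenvalues lie in $[0,1]$. Hence
\begin{equation}\label{eq:step}
 \|Ph\|_2^2\le\langle h,Ph\rangle_\mu=\|h\|_2^2-\EGD(h,h).
\end{equation}
If $x$ is uniform on $\{0,1\}^k$ and $x^{(i)}$ is $x$ with bit $i$ flipped,
the Poincar\'e (Efron--Stein) inequality states that
\begin{equation}\label{eq:cube}
 \Var\varphi(x)\le\frac14\sum_{i=1}^k
 \E\bigl(\varphi(x)-\varphi(x^{(i)})\bigr)^2.
\end{equation}
Indeed, in the Fourier basis its two sides are
$\sum_{R\ne\varnothing}\widehat\varphi(R)^2$ and
$\sum_R|R|\,\widehat\varphi(R)^2$.

\subsection{The down walk}

Let $(S_t)_{t\ge0}$ start from $S_0\sim\mu$ and lose each element
independently at rate one. Throughout, $\theta=e^{-t}$. The law of $S_t$ is
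\begin{equation}\label{eq:rho}
 \rho_t(S)=\theta^{|S|}\sum_{R\supseteq S}(1-\theta)^{|R\setminus S|}\mu(R),
\end{equation}
which is positive on $\Omega$. For $t>0$ and $B$ disjoint from $S$, this
formula gives
\begin{equation}\label{eq:ratio}
 \rho_t(S\cup B)=\rho_t(S)\Bigl(\frac\theta{1-\theta}\Bigr)^{|B|}
 \Prb_{T\sim\nu_\theta^S}(B\subseteq T).
\end{equation}
Let $\langle\cdot,\cdot\rangle_{\rho_t}$ and $\|\cdot\|_{\rho_t}$ be the
inner product and norm of $L^2(\rho_t)$. Define
\[
 Dg(S)=\sum_{i\in S}[g(S-i)-g(S)],\qquad
 U_tg(S)=\sum_{i\notin S}\frac{\rho_t(S+i)}{\rho_t(S)}\nabla_ig(S).
\]
The operator $D$ is the generator of the walk. Grouping terms by the pair
$(S,S+i)$ shows that
\begin{equation}\label{eq:parts}
 \cE_t(g,h):=\sum_S\sum_{i\notin S}\rho_t(S+i)\nabla_ig(S)\nabla_ih(S)
 =-\langle Dg+U_tg,h\rangle_{\rho_t}.
\end{equation}
In $\EGD$ the same pair has weight $\mu(S+i)P(S+i,S)$. Hypothesis (ii)
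gives $P(S+i,S)\ge1/((1+\kappa)N)$, so
\begin{equation}\label{eq:compare}
 \cE_0(f,f)\le(1+\kappa)N\,\EGD(f,f).
\end{equation}

\section{Glauber mixing from log-convexity along the down walk}
\label{sec:general}

Assume the hypotheses of Theorem~\ref{thm:general}. Fix $f\ne0$ with
$\E_\mu f=0$, and set
\[
 f_t(S)=\E[f(S_0)\mid S_t=S],\qquad
 \Phi(t)=\|f_t\|_{\rho_t}^2,\qquad
 Q=e^I\,\frac{\cE_0(f,f)}{\|f\|_2^2}.
\]
Section~\ref{sec:assemble} deduces the theorem from a lower and an upper
bound on $\Phi$. These are proved in Sections~\ref{sec:lower}
and~\ref{sec:upper}.

\subsection{The Nash inequality and the mixing bound}\label{sec:assemble}

\begin{lemma}[Lower bound]\label{lem:lower}
For all $t\ge0$, we have $\Phi(t)\ge e^{-Qt}\|f\|_2^2$.
\end{lemma}

\begin{lemma}[Upper bound]\label{lem:upper}
For all $t\ge\Lambda$, we have $\Phi(t)\le e^{\Lambda-t}\|f\|_1^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
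Comparing the two lemmas as $t\to\infty$ gives $Q\ge1$. Comparing them at
$t=\Lambda$ gives $Q\Lambda\ge\log(\|f\|_2^2/\|f\|_1^2)$. With
\eqref{eq:compare}, this is \eqref{eq:nash}.

Now fix an initial state $R$ and let $h_k=P^k(R,\cdot)/\mu-1$. Then
$\E_\mu h_k=0$, $\|h_k\|_1\le2$ and $\|h_0\|_2^2\le1/\mu_{\min}$, and
reversibility gives $h_{k+1}=Ph_k$. Once $h_k=0$ the chain is stationary
and there is nothing more to prove. Until then, put
$u_k=\log(\|h_k\|_2^2/4)$. By \eqref{eq:step}, \eqref{eq:nash} and
$\log(1-x)\le-x$,
\[
 u_{k+1}\le u_k-\frac1A\max\Bigl\{1,\frac{u_k}\Lambda\Bigr\}.
\]
Since $A\Lambda>1$, the second term of the maximum gives
$u_k\le e^{-k/(A\Lambda)}\log(1/\mu_{\min})$. Thus $u_k\le1$ after
$\lceil A\Lambda\log\log(e/\mu_{\min})\rceil$ steps. By the first term,
$u_k\le2\log\varepsilon$ after another
$\lceil A(1+2\log(1/\varepsilon))\rceil$ steps. At that time
\[
 \TV(P^k(R,\cdot),\mu)=\tfrac12\|h_k\|_1\le\tfrac12\|h_k\|_2
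 =e^{u_k/2}\le\varepsilon.
\]
The two roundings add at most $2\le2A$ steps, which proves \eqref{eq:mix}.
\end{proof}

\subsection{The lower bound from spectral stability}\label{sec:lower}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Put $\Psi(t)=\cE_t(f_t,f_t)$. Both $\Phi$ and $\Psi$ are smooth on
$[0,\infty)$. Also $\Phi>0$, because $f_t(S)\ne0$ whenever $S$ is
inclusion-maximal among the sets with $f(S)\ne0$. We show that
$\Phi'=-\Psi$ and $\Psi/\Phi\le Q$.

\smallskip\noindent\emph{The first derivative.}
The forward equation of the down walk is
\[
 \partial_t\sigma_t(S)=\sum_{i\notin S}\sigma_t(S+i)-|S|\sigma_t(S),
\]
or equivalently $\sum_S(\partial_t\sigma_t)h=\sum_S\sigma_tDh$ for every
function $h$. It holds for $\sigma_t=\rho_t$ and for
$\sigma_t(S)=\rho_t(S)f_t(S)=\E[f(S_0)\mathbf 1\{S_t=S\}]$. The quotient
rule then gives $\partial_tf_t=U_tf_t$.

Fix $t>0$ and abbreviate $g=f_t$, $U=U_t$, $\rho=\rho_t$. Differentiating
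$\Phi=\sum_S(\rho_tf_t)\,f_t$ and using \eqref{eq:parts}, we get
\[
 \Phi'=\langle g,Dg\rangle_\rho+\langle g,Ug\rangle_\rho=-\Psi.
\]

\smallskip\noindent\emph{The second derivative.}
We have $\Psi=\E_\rho\Gamma$, where
$\Gamma(S)=\sum_{i\in S}[g(S)-g(S-i)]^2$. The change of measure contributes
$\E_\rho D\Gamma$ to $\Psi'$, and the change of function contributes
$2\cE_t(g,Ug)$. By \eqref{eq:parts},
\begin{equation}\label{eq:second}
\begin{split}
 \Psi'&=\E_\rho D\Gamma-2\langle Dg+Ug,Ug\rangle_\rho\\
 &=\E_\rho\bigl[D\Gamma+(Dg)^2\bigr]-\|Ug\|_\rho^2-\|Dg+Ug\|_\rho^2.
\end{split}
\end{equation}
To evaluate the bracket at $S$, put $x_i=g(S)-g(S-i)$ and
$y_{ij}=\nabla_ig(S-i-j)$ for distinct $i,j\in S$. Then
$D\Gamma(S)=\sum_{i\ne j}y_{ij}^2-|S|\sum_ix_i^2$ and $Dg(S)=-\sum_ix_i$.
Since $x_i-x_j=g(S-j)-g(S-i)=y_{ij}-y_{ji}$,
\begin{equation}\label{eq:square}
 D\Gamma(S)+(Dg(S))^2
 =\sum_{i\ne j}\Bigl[y_{ij}^2-\tfrac12(x_i-x_j)^2\Bigr]
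 =\sum_{i\ne j}y_{ij}y_{ji}.
\end{equation}
Average over $\rho$ and rename $S-i-j$ as $S$:
\begin{equation}\label{eq:cross}
 \E_\rho\bigl[D\Gamma+(Dg)^2\bigr]
 =\sum_S\sum_{\substack{i,j\notin S\\ i\ne j}}
   \rho(S+i+j)\nabla_ig(S)\nabla_jg(S).
\end{equation}

\smallskip\noindent\emph{Using spectral stability.}
Expanding the variance turns \eqref{eq:stability} into
\[
 \sum_{i\ne j}\Prb(i,j\in T)a_ia_j
 \le\Bigl(\sum_i\Prb(i\in T)a_i\Bigr)^2
   +(C(\theta)-1)\sum_i\Prb(i\in T)a_i^2.
\]
Take $a_i=\nabla_ig(S)$ for those $i$ that can be added to $S$; no other
$i$ occurs in $T$. Multiply by $\rho(S)\theta^2/(1-\theta)^2$ and sum over
$S$. By \eqref{eq:ratio}, the left side becomes \eqref{eq:cross}, and the
right side becomes $\|Ug\|_\rho^2+\beta(t)\Psi$, where
\[
 \beta(t)=\frac{\theta(C(\theta)-1)}{1-\theta}\ge0,
 \qquad \int_0^\infty\beta(t)\,dt=I.
\]
Moreover $\Psi^2\le\Phi\,\|Dg+Ug\|_\rho^2$, by \eqref{eq:parts} and
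Cauchy--Schwarz. So \eqref{eq:second} gives
$\Psi'\le\beta\Psi-\Psi^2/\Phi$, that is,
\[
 \Bigl(\frac\Psi\Phi\Bigr)'=\frac{\Psi'}\Phi+\frac{\Psi^2}{\Phi^2}
 \le\beta\,\frac\Psi\Phi.
\]
Integrating, $\Psi(t)/\Phi(t)\le e^I\Psi(0)/\Phi(0)=Q$ for all $t$. Hence
$(\log\Phi)'\ge-Q$, and the lemma follows from $\Phi(0)=\|f\|_2^2$.
\end{proof}

\subsection{The upper bound from inclusion probabilities}\label{sec:upper}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Put $z=e^{\Lambda-t}=6N\theta/b\le1$; in particular $\theta\le1/6$. For
$R\in\Omega$ let $k_R(S)=\Prb(S_t=S\mid S_0=R)/\rho_t(S)$. Bayes' rule and
$\E_\mu f=0$ give $f_t=\sum_R\mu(R)f(R)(k_R-1)$. By the triangle
inequality, it is enough to show that $\|k_R-1\|_{\rho_t}^2\le z$ for
every $R$.

The numerator of $k_R(S)$ is at most $\theta^{|S|}$. By \eqref{eq:rho} and
hypothesis (iii), the denominator is at least
$(\theta b)^{|S|}(1-\theta)^N$. Since $k_R$ has mean one under $\rho_t$,
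\[
 1+\|k_R-1\|_{\rho_t}^2
 =\sum_{S\subseteq R}\frac{\Prb(S_t=S\mid S_0=R)^2}{\rho_t(S)}
 \le\Bigl(\frac{1+\theta/b}{1-\theta}\Bigr)^N
 \le e^{3N\theta/b}=e^{z/2}\le1+z.\qedhere
\]
\end{proof}

\section{Near-linear mixing for matchings}\label{sec:matchings}

We now check the hypotheses of Theorem~\ref{thm:general} for
$\mu=\mu_{G,\lambda}$, with $N=m$. For $M\sim\mu$, let $X_e$ indicate that
$e\in M$, and let $J_u=1-\sum_{e\ni u}X_e$ indicate that $u$ is unmatched.
The means $p_e=\E X_e$ and $q_u=\E J_u$ are positive. Inserting $e=uv$ is a
bijection from the matchings that miss $u$ and $v$ to those that contain
$e$. So for every function $\varphi$,
\begin{equation}\label{eq:insert}
 \E[X_e\varphi(M)]=\lambda\,\E[J_uJ_v\,\varphi(M+e)],
 \qquad\text{and in particular}\qquad p_e=\lambda\,\E[J_uJ_v].
\end{equation}

\paragraph{Switching alternating paths.}
The only further combinatorial input to the covariance bound is the
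following lemma.

\begin{lemma}[Variance of a quadratic monomer statistic]\label{lem:switch}
On any simple graph, and for any real coefficients $c_u,w_{uv}$, let
\[
 F=\sum_{u\in V}c_uJ_u+\sum_{uv\in E}w_{uv}J_uJ_v,\qquad
 F_u=c_u+\sum_{v\sim u}w_{uv}J_v.
\]
Then
\[
 \Var F\le3\sum_{u\in V}\E[J_uF_u^2]+3\sum_{uv\in E}w_{uv}^2\,\E[J_uJ_v].
\]
In particular, $\Var(\sum_uc_uJ_u)\le3\sum_uc_u^2\,\E J_u$.
\end{lemma}

\begin{proof}
Let $M,M'$ be independent with law $\mu$, and let
$\cG=(M\cup M',M\cap M')$. The edge set $M\sd M'$ splits into
vertex-disjoint alternating paths and even cycles, none of which touches
$M\cap M'$. A pair with given $\cG$ is specified by choosing, in each of
these components $K$, which of its two alternating classes belongs to $M$.
All choices have the same weight $\lambda^{|M|+|M'|}$. So, given $\cG$, the
pair is uniform on a cube, and flipping coordinate $K$ replaces $M$ by
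$M\sd K$. In particular $M$, $M'$ and each $M\sd K$ have the same
conditional law. Centering at the common conditional mean and then using
\eqref{eq:cube},
\begin{equation}\label{eq:two-copy}
\begin{split}
 \Var F=\tfrac12\E\bigl(F(M)-F(M')\bigr)^2
 &\le2\,\E\Var(F(M)\mid\cG)\\
 &\le\tfrac12\,\E\sum_K\bigl(F(M)-F(M\sd K)\bigr)^2.
\end{split}
\end{equation}

Switching a cycle changes no $J_u$. Switching a path $K$ with ends $u,v$
flips $J_u$ and $J_v$ and leaves the others unchanged. For such a path put
\[
 W_K=J_uF_u^2+J_vF_v^2+w_{uv}^2J_uJ_v,
\]
with $w_{uv}=0$ if $uv\notin E$. We claim that
\begin{equation}\label{eq:path}
 \bigl(F(M)-F(M\sd K)\bigr)^2\le3\bigl[W_K(M)+W_K(M\sd K)\bigr].
\end{equation}
The claim is symmetric in $M$ and $M\sd K$, so assume $J_u(M)=1$. Then
\[
 F(M)-F(M\sd K)=
 \begin{cases}
  F_u(M)+F_v(M)-w_{uv}&\text{if }J_v(M)=1,\\
  F_u(M)-F_v(M\sd K)&\text{if }J_v(M\sd K)=1,
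 \end{cases}
\]
and Cauchy--Schwarz gives \eqref{eq:path} in both cases.

The two terms on the right of \eqref{eq:path} have the same mean given
$\cG$. So \eqref{eq:two-copy} yields $\Var F\le3\,\E\sum_KW_K(M)$, the sum
being over paths. Distinct paths share no endpoint, and the lemma follows.
\end{proof}

\paragraph{Verifying spectral stability.}
We apply Lemma~\ref{lem:switch} to a quadratic statistic on $G$ and to
linear statistics on the graphs $G-u$.

\begin{proposition}[Edge covariance]\label{prop:cov}
For every simple graph, every $\lambda>0$ and every $a\in\mathbb R^E$,
\[
 \Var\Bigl(\sum_ea_eX_e\Bigr)
 \le\bigl(1+5\sqrt\lambda+21\lambda\bigr)\sum_ep_ea_e^2.
\]
\end{proposition}

\begin{proof}
We may assume $E\ne\varnothing$. Choose $a$ to maximize the variance of
$Y=\sum_ea_eX_e$ subject to $\sum_ep_ea_e^2=1$, and let $\eta=\Var Y$. The
Lagrange condition is $\Cov(Y,X_e)=\eta p_ea_e$ for all $e$. Let $F$ be the
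statistic of Lemma~\ref{lem:switch} with
\[
 w_e=\lambda a_e,\qquad c_u=-\frac1{q_u}\sum_{e\ni u}p_ea_e.
\]

\smallskip\noindent\emph{$F$ correlates with $Y$.}
For $e=uv$, take $\varphi=Y-\E Y$ in \eqref{eq:insert}. Since inserting $e$
adds $a_e$ to $Y$,
\[
 \Cov(Y,\lambda J_uJ_v)=\Cov(Y,X_e)-p_ea_e=(\eta-1)p_ea_e.
\]
Also $\Cov(Y,J_u)=-\sum_{e\ni u}\Cov(Y,X_e)=\eta q_uc_u$. Therefore
\[
 \Cov(Y,F)=\eta-1+\eta\sum_uq_uc_u^2\ge\eta-1.
\]

\smallskip\noindent\emph{$F$ has small variance.}
By \eqref{eq:insert}, $\E[J_uF_u]=q_uc_u+\sum_{e\ni u}p_ea_e=0$. Given
$J_u=1$, the matching has law $\mu_{G-u,\lambda}$. The linear case of
Lemma~\ref{lem:switch} on $G-u$ thus gives
\[
 \E[J_uF_u^2]=q_u\Var(F_u\mid J_u=1)
 \le3\sum_{v\sim u}\lambda^2a_{uv}^2\,\E[J_uJ_v]
 =3\lambda\sum_{e\ni u}p_ea_e^2.
\]
The right side sums over $u$ to $6\lambda$, and
$\sum_{uv\in E}w_{uv}^2\E[J_uJ_v]=\lambda$. Lemma~\ref{lem:switch} on $G$
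now gives $\Var F\le3(6\lambda+\lambda)=21\lambda$.

\smallskip
If $x=\eta-1$ is positive, then
$x^2\le\Cov(Y,F)^2\le\Var Y\,\Var F\le21\lambda(1+x)$. This forces
$x\le\sqrt{21\lambda}+21\lambda$, and $\sqrt{21}<5$.
\end{proof}

For a matching $S$, the law $\nu_\theta^S$ is the monomer--dimer law at
activity $s=(1-\theta)\lambda$ on the graph $G-V(S)$, where $V(S)$ is the
set of vertices covered by $S$. So Proposition~\ref{prop:cov} gives
hypothesis (i) with $C(\theta)=1+5\sqrt s+21s$ and
\[
 I=\int_0^\lambda\frac{5\sqrt s+21s}{s}\,ds=10\sqrt\lambda+21\lambda.
\]

\paragraph{Verifying the marginal conditions.}
Hypothesis (ii) holds with $\kappa=\lambda$. For a vertex $v$ of a subgraph
$H$ of $G$,
\[
 Z_H=Z_{H-v}+\lambda\sum_{u\sim_Hv}Z_{H-v-u}\le(1+\lambda n)Z_{H-v}.
\]
Removing the $2|S|$ vertices of a matching $S$ one at a time, we obtain
\[
 \Prb(S\subseteq M)=\frac{\lambda^{|S|}Z_{G-V(S)}}{Z_G}\ge b^{|S|},
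 \qquad b=\frac\lambda{(1+\lambda n)^2}\le1,
\]
which is hypothesis (iii). Removing all $n$ vertices gives
$\mu_{\min}\ge(\min\{1,\lambda\}/(1+\lambda n))^n$.

\paragraph{Mixing and sampling time.}
It remains to substitute these parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $A=(1+\lambda)e^{10\sqrt\lambda+21\lambda}\,m$. Since $n\ge2$ and
$m\le n^2$, both $\Lambda=\log(6m/b)$ and $\log\log(e/\mu_{\min})$ are
$O_\lambda(\log n)$. So \eqref{eq:mix} gives
$\tmix(\varepsilon)=O_\lambda(m[\log^2n+\log(1/\varepsilon)])$.

To sample, run GD for this many steps from the empty matching, keeping an
array with the partner of each vertex. With unit-cost uniform and Bernoulli
draws, as in \cite{MY26}, setup and output take $O(n+m)$ time and each step
takes $O(1)$ time.
\end{proof}

\section{Discussion and open problems}

Two questions raised in \cite{MY26} are not settled by this proof.

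\paragraph{The second logarithm.}
Does GD mix in $O_\lambda(m\log n)$ steps? Better constants in
\eqref{eq:nash} cannot show this. On a star with $m$ edges, the function
$f=X_e-p_e$ has $\EGD(f,f)/\|f\|_2^2=O(1/m)$ and
$\|f\|_2^2/\|f\|_1^2\ge m/4$, so $A\Lambda$ must be at least of order
$m\log m$.

\paragraph{Activity dependence.}
Can the constant in Theorem~\ref{thm:main} be made polynomial in
$\lambda$? Proposition~\ref{prop:cov} is linear in $\lambda$ for
$\lambda\ge1$. The exponential loss enters only through the factor $e^I$ in
Lemma~\ref{lem:lower}.

\paragraph{Disclosure of AI use.}
This paper, including its proofs, was produced by an AI model.

\appendix
\section{Extension to the log--Sobolev inequality}\label{app:lsi}

Write $\Ent_\mu(h)=\E_\mu[h\log h]-\E_\mu[h]\log\E_\mu[h]$. We use the
following theorem of Hermon and Peres \cite[Theorem 1.2]{HP18}. Consider a
finite irreducible reversible chain with stationary law $\mu$ and Dirichlet
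form $\cE$. If
\[
 \|g\|_2^2\log\frac1{\mu(W)}\le L\,\cE(g,g)
\]
whenever $g$ is supported on a set $W$ with $0<\mu(W)\le1/2$, then
$\Ent_\mu(g^2)\le17L\,\cE(g,g)$ for all $g$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:general}, every
$g:\Omega\to\mathbb R$ satisfies
\[
 \Ent_\mu(g^2)\le34(1+\kappa)e^IN\log\frac{48N}b\;\EGD(g,g).
\]
For matchings the coefficient is $O_\lambda(m\log n)$.
\end{corollary}

\begin{proof}
Let $g\ne0$ be supported on a set of measure $s\le1/2$, and put
$f=g-\E_\mu g$. From $\|g\|_1^2\le s\|g\|_2^2$ we get
$\|f\|_2^2\ge\|g\|_2^2/2$ and $\|f\|_1^2\le4s\|g\|_2^2$. So \eqref{eq:nash}
gives
\[
 \frac{2A\,\EGD(g,g)}{\|g\|_2^2}
 \ge\max\Bigl\{1,\frac{\log(1/s)-\log8}\Lambda\Bigr\}
 \ge\frac{\log(1/s)}{\Lambda+\log8}.
\]
Apply the quoted theorem with $L=2A(\Lambda+\log8)$.
\end{proof}

The hypotheses of \cite[Theorem 1.4]{MY26} imply ours, since their lower
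bound $b$ on marginals under positive pinning gives (iii) by the chain rule.
In their setting $\kappa\ge1$ and $b\le\kappa/(1+\kappa)$, so
$N\kappa/b\ge2$ and $\log(48N/b)=O(\log(N\kappa/b))$. The corollary and
\eqref{eq:mix} therefore give both conclusions of that theorem.
\end{document}
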